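\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\TE}{\widetilde{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}^1}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{~$\Box$\medskip}
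\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Maximal linearity regions of the canonical basis\\[4pt]
arising from preprojective algebras}

\vspace{0.8cm}
{\bf Abstract}\\[4pt]
\parbox[t]{4.4in}{For any two reduced expressions for the longest element of a
finite Weyl group, we construct a unimodular matrix with nonnegative entries, and
we determine exactly where it converts the Lusztig parameters of the canonical
basis into string parameters. The answer is a polyhedral cone whose image contains
the Lusztig cone. As a special case we obtain a conjecture of Marsh and Reineke,
together with its converse, for all Dynkin quivers. If one of the two expressions
is compatible with a quiver, a short list of inequalities for the cone can be read
off from the Auslander--Reiten translation. If neither is, the cone can have
exponentially many facets.}
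\end{center}

\section{Introduction}

Let $\mathfrak g$ be a complex simple Lie algebra, and let $\B$ be the canonical
basis of Lusztig~\cite{L90} and Kashiwara~\cite{K}. A reduced expression for the
longest element $w_0$ of the Weyl group labels $\B$ by $N$-tuples of integers,
$N=\ell(w_0)$, in two ways: through a PBW basis, and through strings in the crystal
graph. The function $S_{\bi}^{\bk}$ taking strings for an expression $\bi$ to PBW
parameters for an expression $\bk$ is piecewise linear.

Marsh and Reineke~\cite{MR} explained one of its linear pieces by the
representation theory of quivers. They assume that $\mathfrak g$ has type $A_n$,
that $\bk=(1,2,1,3,2,1,\ldots)$, and that $\bi$ is compatible with a quiver. They
prove that, on an explicit cone, $(S_{\bi}^{\bk})^{-1}$ is the linear function $D$
giving the exponents in a monomial basis of Reineke~\cite{R}. They conjecture
\cite[\S10]{MR} that $\bk$ may be replaced by any expression compatible with a
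quiver, and they expect an extension to the simply-laced types.

Here we prove this conjecture and remove all three assumptions. For arbitrary
$\bi$ and $\bk$, we define $D$ as the relative position of two chains of ideals in
the preprojective algebra. We construct an $N$-dimensional polyhedral cone
$C_{PBW}$, and show that
$$(S_{\bi}^{\bk})^{-1}(\bc)=D\bc\quad\mbox{if and only if}\quad \bc\in C_{PBW}$$
(Theorems~\ref{main} and~\ref{folded}). Thus $D(C_{PBW})$ is a maximal region of
linearity. It contains the Lusztig cone of $\bi$. If $\bk$ is compatible with a
quiver with Auslander--Reiten translation $\tau$, then $C_{PBW}$ is given by
$\bc\geq0$ and
$$D_p(\bc)\leq D_p(\tau^{-1}\bc)\leq\cdots\leq D_p(\tau^{-m_p}\bc)
\qquad(1\leq p\leq N),$$
where the $D_p$ are the coordinates of $D$ and the $m_p<N$ are explicit
(Theorem~\ref{AR}). There is a similar list if $\bi$ is compatible with a quiver
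(Corollary~\ref{symmetry}). No list of polynomial length exists for all pairs: in
type $A_n$ we find a cone with at least $2^{n-1}-1$ facets
(Proposition~\ref{exponential}).

Apart from~\cite{MR}, the closest earlier work is as follows. Berenstein and
Zelevinsky~\cite{BZ} express $S_{\bi}^{\bk}$ and its inverse by minima over trails.
Our Proposition~\ref{minformula} is a version of their formula for modules,
suggested by the description of generalized minors by flags due to Geiss, Leclerc
and Schr\"oer~\cite{GLS}; the work lies in deciding where a particular term attains
the minimum. Caldero, Marsh and Morier-Genoud~\cite{CMM} realize every Lusztig cone
as the set of strings of a multiplicative family in the dual canonical basis.
Linearity on the Lusztig cone itself can be deduced from this, but the maximal
region is usually larger. The affine formulae of~\cite{MG,CMM,GKS} concern a
different map, in which one parametrization is twisted by an involution; we use
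one of them in Corollary~\ref{symmetry}.

Sections 2 and 3 collect what we need on $\B$ and on preprojective algebras. In \S4
we define $D$ and compare it with Reineke's function. The cones are introduced in
\S5, computed for quivers in \S6, and compared with the Lusztig cones in \S7. The
main theorem is proved in \S8, and is carried over to the types which are not
simply laced in \S9.

\section{Parametrizations of the canonical basis}

Until \S9, $\mathfrak g$ is simply laced. The simple roots are
$\alpha_1,\ldots,\alpha_n$, with $(\alpha_j,\alpha_j)=2$, and $\rho$ is half the sum
of the positive roots. We fix reduced expressions $\bi=(i_1,\ldots,i_N)$ and
$\bk=(k_1,\ldots,k_N)$ for $w_0$. They give two enumerations of the positive roots,
$$\beta_p=s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p},\qquad
\gamma_q=s_{k_1}\cdots s_{k_{q-1}}\alpha_{k_q}.$$
For a position $p$ in a word, $p^-$ denotes the previous position with the same
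letter, if there is one.

Let $\phi_{\bk}:\B\to\N^N$ be Lusztig's bijection, defined by the PBW basis for
$\bk$, and let $\TE_j$ be the Kashiwara operators. Our conventions are those of
\cite[\S2]{MR}. Write $\TE_j^{\max}b$ for $\TE_j^ab$, with $a$ maximal such that
this is nonzero. For the following facts see~\cite{L90} and \cite[\S3]{BZ}.

\begin{theorem}\label{lusztig} (Lusztig) Let $\bc=\phi_{\bk}(b)$.\\
(a) The weight of $b$ is $-\sum_qc_q\gamma_q$.\\
(b) We have $\phi_{\bk}(\TE_{k_1}^{\max}b)=(0,c_2,\ldots,c_N)$.\\
(c) Exchanging two consecutive commuting letters of $\bk$ exchanges the
corresponding entries of $\bc$. A braid move $(i,j,i)\to(j,i,j)$ replaces the
corresponding entries $(x,y,z)$ by $(y+z-u,\,u,\,x+y-u)$, where $u=\min(x,z)$.
\end{theorem}

Put $b_0=b$ and $b_p=\TE_{i_p}^{\max}b_{p-1}=\TE_{i_p}^{a_p}b_{p-1}$. Then $b_N=1$,
and the {\em string} $\psi_{\bi}(b)=(a_1,\ldots,a_N)$ determines $b$. The function
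we study is $S_{\bi}^{\bk}=\phi_{\bk}\psi_{\bi}^{-1}$.

\section{Reduced expressions and the preprojective algebra}

Replace each edge of the Dynkin diagram by two opposite arrows $h,\bar h$, and
choose signs with $\varepsilon(\bar h)=-\varepsilon(h)$. The preprojective algebra
$\Lambda$ is the complex path algebra modulo $\sum_h\varepsilon(h)h\bar h$. An
arrow $h:i\to j$ lies in $e_i\Lambda e_j$. Modules are finite-dimensional right
modules, unless stated otherwise. Define ideals
$$I_j=\Lambda(1-e_j)\Lambda,\qquad I^p=I_{i_p}\cdots I_{i_1},\qquad
J^q=I_{k_1}\cdots I_{k_q},$$
with $I^0=J^0=\Lambda$. The {\em layers} are the modules $M_p=I^{p-1}/I^p$; note
that $M_p=e_{i_p}M_p$. The anti-automorphism $h\mapsto\bar h$ exchanges left and
right modules and reverses products of the $I_j$. So each statement below has a
counterpart with $\bi$ and $\bk$ exchanged.

\begin{theorem}\label{preproj}
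(a) The algebra $\Lambda$ is a finite-dimensional Frobenius algebra, and
$\dim\Ext(Z,R)=\dim\Ext(R,Z)$ for all modules $Z,R$.\\
(b) We have $I_j^2=I_j$. A product $I_{j_1}\cdots I_{j_r}$ is zero if and only if
$(j_1,\ldots,j_r)$ has a reduced expression for $w_0$ as a subword.\\
(c) We have $\dimv M_p=\beta_p$, $\operatorname{End}(M_p)=\C$, and
$\Hom(M_l,M_p)=0$ for $l>p$.\\
(d) Every module $Y$ has a unique filtration $Y=Y_0\supseteq\cdots\supseteq Y_N=0$
in which $Y_{p-1}/Y_p$ is a direct sum of copies of $M_p$.
\end{theorem}

These results are known. See~\cite{CB} for the symmetry in (a), \cite{BIRS,M} for
(b), and \cite[\S2]{AIRT}, \cite[\S5]{BKT} and~\cite{IRRT} for (c) and (d).

\begin{lemma}\label{ext}
(a) $\Ext(M_r,\Lambda/I^p)=0$ for $r\leq p$.\\
(b) $\Ext(I^l,I^p)=0$ for all $l,p$.\\
(c) Every homomorphism $I^l\to M_p$ is induced by left multiplication by an element
of $\Lambda$.
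\end{lemma}

\pf The space $\Ext(\Lambda/I^p,M_r)$ is a quotient of $\Hom(I^p,M_r)$, which is
zero for $r\leq p$. As $\Lambda$ is injective, $\Ext(I^l,I^p)$ is a quotient of
$\Hom(I^l,\Lambda/I^p)$, which is zero for $l\geq p$. Symmetry of $\Ext$ now gives
(a) and (b). By (b), a map $I^l\to M_p$ lifts to $I^{p-1}\subseteq\Lambda$, and the
lift extends to an endomorphism of $\Lambda$.\epf

A {\em flag} (for $\bk$) on a module $R$ is a chain of submodules
$R=\F^0\supseteq\cdots\supseteq\F^N=0$ with $\F^{q-1}/\F^q$ supported at the vertex
$k_q$; equivalently, $\F^{q-1}I_{k_q}\subseteq\F^q$. Its {\em type} $t(\F)\in\N^N$
has entries $\dim\F^{q-1}/\F^q$. A flag induces flags on any submodule and on the
corresponding quotient, and their types add up to $t(\F)$. Flags are ordered by
termwise inclusion. By Theorem~\ref{preproj}(b), every $R$ has a {\em largest flag},
$$\F^q=\{x\in R: xI_{k_{q+1}}\cdots I_{k_N}=0\}.$$

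\begin{lemma}\label{unique}
The only flag on $\Lambda$ is $(J^q)$. The largest flag on a right ideal $R$ is
$(R\cap J^q)$.
\end{lemma}

\pf Clearly $(J^q)$ is the smallest flag on $\Lambda$. The $q$th term of the
largest one is the left annihilator of $J'=I_{k_{q+1}}\cdots I_{k_N}$. It has
dimension $\dim\Lambda/J'$, since $\Lambda$ is Frobenius. By
Theorem~\ref{preproj}(c), the product of the $I_j$ along a reduced expression for
$w$ has codimension $(\rho,\rho-w\rho)$. Taking $w=v=s_{k_1}\cdots s_{k_q}$,
$w=v^{-1}w_0$ and $w=w_0$, we find that
$\dim J^q=(\rho,\rho+v\rho)=\dim\Lambda/J'$. So the two flags coincide. Finally, the
largest flag restricts to the largest flag on any submodule.\epf

\section{Linear functions arising from pairs of reduced expressions}
\label{functions}

\begin{definition}
The matrix $D=D(\bi,\bk)$ has entries
$$D_{pq}=\dim\frac{I^{p-1}\cap J^{q-1}}{(I^p\cap J^{q-1})+(I^{p-1}\cap J^q)}
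\qquad(1\leq p,q\leq N).$$
\end{definition}

Thus $D(\bk,\bi)=D^T$. The largest flag on $I^{p-1}$ induces a flag on $M_p$, which
we call {\em standard}. Its type $\bd_p$ is the $p$th row of $D$. We write
$D_p(\bc)=\bc\cdot\bd_p$.

\medskip
{\bf Example:} In type $A_n$, each $e_i\Lambda e_k$ is a cyclic module over
$e_i\Lambda e_i$, which is a truncated polynomial ring. The chains $(e_iI^pe_k)_p$
and $(e_iJ^qe_k)_q$ have steps of dimension at most one, so both run through its
unique composition series. This gives the following {\em matching rule}. For each
pair $(i,k)$, list the $p$ such that $i_p=i$ and $\alpha_k$ occurs in $\beta_p$.
List also the $q$ such that $k_q=k$ and $\alpha_i$ occurs in $\gamma_q$. Match the
two lists in increasing order. Then $D_{pq}=1$ if $p$ and $q$ are matched, and
$D_{pq}=0$ otherwise.

\medskip
For the rest of this section, let $\bk$ be {\em compatible} with an orientation $Q$
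of the Dynkin diagram. This means that, for each arrow $j\to i$ of $Q$, the letters
$i$ and $j$ alternate in $\bk$, starting with $i$. For such a pair, give the arrow
$i\to j$ of $\Lambda$ degree $0$ and its opposite degree $1$. Then $\Lambda$ is
graded, and left $\Lambda_0$-modules are representations of $Q$.

Write $(j,d)$ for the position of the $(d+1)$st letter $j$ in $\bk$. Let $P_j$ and
$\nu P_j$ be the indecomposable projective and injective representations at $j$. It
is well known~\cite{Ri,Be} that $\Lambda_de_j\cong\tau^{-d}P_j$, and that this is
nonzero exactly when the position $q=(j,d)$ exists. It is then the indecomposable
representation of dimension vector $\gamma_q$, and we denote it by $X_q$.

For an arrow $h:j\to j'$ of $\Lambda$, the alternation says that
\begin{equation}\label{alternate}
\mbox{exactly $d+\deg h$ letters $j'$ precede the position $(j,d)$.}
\end{equation}
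Call a graded module $Y$ {\em admissible} if $Y_de_j=0$ unless the position $(j,d)$
exists. By~(\ref{alternate}), such a module has a {\em degree flag}, with $q$th term
$\bigoplus_{(j,d)>q}Y_de_j$. Lemma~\ref{unique} gives $J^q=\bigoplus_{r>q}X_r$. Hence
the largest flag on $I^p$ and the standard flag on $M_p$ are their degree flags.

We recall the construction of~\cite{R}. An ordered partition $T_1,\ldots,T_s$ of the
$X_q$ is {\em directed} if, for $X\in T_y$ and $X'\in T_z$, we have
$\Ext(X,X')=0$ when $y\leq z$, and $\Hom(X',X)=0$ when $y<z$. Order the vertices so
that $j$ precedes $i$ for each arrow $j\to i$ of $Q$. The {\em word} of the
partition lists, in this order, the vertices in the support of $T_1$, then those in
the support of $T_2$, and so on. Reineke's function has one coordinate for each
letter: at the letter $j$ coming from $T_z$, it is
$\sum_{X_q\in T_z}c_q\dim e_jX_q$.

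The partitions used in~\cite{MR} come from a second orientation $Q'$. Choose
integers $z_j$ such that, for each arrow $j\to i$ of $Q$, we have $z_j=z_i+1$ if
this arrow belongs to $Q'$, and $z_j=z_i$ otherwise. Put $z(\tau^{-d}P_j)=z_j+d$.
The level sets of $z$ are the {\em slices} for $Q'$. Along an irreducible map $z$
increases by $0$ or $1$. Since $\Ext(X,X')$ is dual to $\Hom(X',\tau X)$, the
slices form a directed partition.

\begin{prop}\label{reineke}
(a) The word of a directed partition has length at least $N$. If its length is $N$,
it is a reduced expression $\bi$ for $w_0$, and Reineke's function is
$D(\bi,\bk)$.\\
(b) The word of the slices for $Q'$ has length $N$ and is compatible with $Q'$.
\end{prop}

\pf (a) The algebra $\Lambda$ is the direct sum of the spaces
$\bigoplus_{X_q\in T_z}e_jX_q$, and the nonzero ones correspond to the letters of
the word. Left multiplication by an arrow maps each of them into the sum of the
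later ones. In degree $0$ this follows from the ordering of the vertices. An arrow
of degree $1$ maps $X_q$ into $\tau^{-1}X_q$, which, if nonzero, lies in a later
part because $\Ext(\tau^{-1}X_q,X_q)\neq0$. Hence the product of the $I_j$ along the
reversed word is zero. Theorem~\ref{preproj}(b) gives the bound, and shows that a
word $\bi$ of length $N$ is reduced. In that case, by Lemma~\ref{unique} for left
modules, $I^p$ is the sum of the spaces after the $p$th. So if the $p$th letter
comes from $T_z$, then $D_{pq}$ is $\dim e_{i_p}X_q$ for $X_q\in T_z$, and is zero
for the other $q$.

(b) If $e_jX\neq0$, there are nonzero maps $P_j\to X$ and $X\to\nu P_j$. So the
letter $j$ comes only from slices numbered between $z(P_j)$ and $z(\nu P_j)$. Each
$\tau$-orbit runs from a projective to an injective, whence
$\sum_j(z(\nu P_j)-z(P_j)+1)=N$. By (a), the length is $N$, and $j$ comes from every
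slice in this range.

Let $j\to i$ be an arrow of $Q$. There are irreducible maps $P_i\to P_j$ and
$\nu P_i\to\nu P_j$. So each end of the range for $j$ exceeds the corresponding end
for $i$ by $0$ or $1$. Within a slice, $j$ precedes $i$. The two letters therefore
alternate, and $i$ comes first exactly when $z_j=z_i+1$.\epf

\section{The degeneration cones}

We return to arbitrary $\bi$ and $\bk$. For $\bc\in\R^N$, the {\em cost} of a flag
$\F$ is $\bc\cdot t(\F)$.

\begin{definition}\label{cone}
Let $C=C(\bi,\bk)$ be the set of $\bc\in\R^N$ such that
$$\bc\cdot t(\F)\geq D_p(\bc)$$
for every $p$ and every flag $\F$ on $M_p$ contained in the standard flag. Put
$C_{PBW}=C\cap\R^N_{\geq0}$ and $C_{st}=D(C_{PBW})$.
\end{definition}

Only finitely many types occur, so these are rational polyhedral cones. We keep the
name {\em degeneration cone}, used in~\cite{MR}, for $C_{st}$.

\begin{lemma}\label{lift}
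(a) Let $\G$ be a cheapest flag on $R$, and let $\pi:R\to Y$ be surjective. Then no
flag contained in $\pi(\G)$ is cheaper than $\pi(\G)$.\\
(b) We have $\bc\in C$ if and only if, for every $p$, the largest flag on $I^p$ is a
cheapest one.
\end{lemma}

\pf If $\F\subseteq\pi(\G)$, the flag $(\G^q\cap\pi^{-1}\F^q)$ induces $\F$ on $Y$
and agrees with $\G$ on $\ker\pi$. Comparing its cost with that of $\G$ gives (a),
and hence the ``if'' part of (b). Conversely, any flag on $I^p$ lies in the largest
one, so it induces on each $M_l$, $l>p$, a flag contained in the standard flag. For
$\bc\in C$ its cost is thus at least $\sum_{l>p}D_l(\bc)$, which is the cost of the
largest flag.\epf

\begin{lemma}\label{full}
If $c_{q^-}\geq c_q$ whenever $q^-$ exists, then $\bc\in C$. In particular $C_{PBW}$
has dimension $N$, and $C$ contains $\pm\one$, where $\one=(1,\ldots,1)$.
\end{lemma}

\pf Summing by parts, the cost of a flag $\F$ on a given module is a constant minus
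$\sum_q(c_{q^-}-c_q)\dim\F^{q-1}e_{k_q}$, where $q$ runs over the positions for which
$q^-$ exists. So shrinking a flag cannot lower its cost.\epf

In type $A_n$ the definition is purely combinatorial. Write
$[a,b]=\alpha_a+\cdots+\alpha_b$, and let $\beta_p=[a,b]$. A flag on $M_p$ amounts to
a choice of a letter $j$ of $\bk$ for each $a\leq j\leq b$, such that $j$ comes before
$j'$ whenever the arrow $j\to j'$ acts nontrivially. The matching rule gives the
standard choice. Since $M_p$ is indecomposable, one of the two arrows between $j$
and $j+1$ acts nontrivially, for $a\leq j<b$. So the flags in Definition~\ref{cone}
are obtained by moving the chosen letters weakly to the left, keeping the relative
order of each pair $j,j+1$.

\begin{prop}\label{exponential}
In type $A_n$, $n\geq2$, let $\mathbf s=(2)(3,2)\cdots(n,\ldots,3,2)$, and put
$$\bi=\mathbf s\,(1,2,\ldots,n),\qquad \bk=(1)\,\mathbf s\,(1,2,\ldots,n-1).$$
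Then $C_{PBW}$ has at least $2^{n-1}-1$ facets.
\end{prop}

\pf Write $\langle b,j\rangle$ for the letter $j$ of the factor $(b,\ldots,2)$, in
either word. In $\bi$ it carries the root $[b+2-j,b]$, while the letter $j$ of the
last factor carries $[1,n+1-j]$. The roots for $\bk$ are
$\alpha_1,s_1\beta_1,\ldots,s_1\beta_{N-1}$. All of these are positive, so both words
are reduced.

For $i,k\geq2$, the two lists in the matching rule consist of the
$\langle b,i\rangle$ and the $\langle b,k\rangle$ with
$\max(i,k)\leq b\leq\min(n,i+k-2)$, followed by a letter of the last factor if
$i+k\leq n+1$. If $i=1$ or $k=1$, each list has one member. So the standard choices
are as follows. For $\langle b,i\rangle$ we get an initial segment of the factor
$(b,\ldots,2)$, which begins with the first $b$ in $\bk$. For the letter $1$ of $\bi$
we get the first occurrences of $1,\ldots,n$. In these cases nothing can move to the
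left. For the letter $i\geq2$ of the last factor of $\bi$ we get the first $n+1-i$
letters of the last factor of $\bk$.

Let $u_1,\ldots,u_{n-1}$ be the positions in this last factor. After cancelling the
letters which do not move, the inequalities of $C$ are
$$c_{q_1}+\cdots+c_{q_b}\geq c_{u_1}+\cdots+c_{u_b}\qquad(1\leq b\leq n-1),$$
where $q_1<\cdots<q_b$ are the positions of a subword $(1,2,\ldots,b)$ of
$(1)\,\mathbf s$. Such a subword is given by choosing any $b-1$ of the $n-1$ factors
of $\mathbf s$, so there are $2^{n-1}-1$ inequalities. Given one of them, let $c_q=0$
at $q_1,\ldots,q_b$ and at the $u_j$ with $j\neq b$, and let $c_q=1$ elsewhere. This
nonnegative vector violates the given inequality and no other. So each inequality
defines a facet.\epf

\section{The degeneration cones for quivers}

In this section $\bk$ is compatible with $Q$, and $\bi$ is arbitrary. Define
$\tau^{-1}\bc$ by $(\tau^{-1}\bc)_{(j,d)}=c_{(j,d-1)}$ for $d>0$ and
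$(\tau^{-1}\bc)_{(j,0)}=0$. If $\bc$ lists the multiplicities of the $X_q$ in a
representation $V$, then $\tau^{-1}\bc$ lists those in $\tau^{-1}V$. Let $m_p$ be the
least $d$ such that some $c_{(j,d)}$ occurs in $D_p$. This is the lowest degree of
$M_p$.

Shifts of graded modules are defined by $Y(m)_d=Y_{d+m}$. Let $\T$ be the class of
graded modules having a graded filtration with factors of the form $M_p(m)$,
$m\geq0$. Let $\T^+$ consist of the members of $\T$ which vanish in degrees $\leq0$.
These are the modules filtered by the $M_p(m)$ with $0\leq m<m_p$.

\begin{lemma}\label{torsion}
(a) The classes $\T$ and $\T^+$ are closed under graded quotients.\\
(b) If $0\neq Y\in\T^+$, there is a nonzero homomorphism $I^l\to Y$ of degree $0$, for
some $l$.
\end{lemma}

\pf (a) It suffices to show that $Y\in\T$ if and only if there is no nonzero
homomorphism of negative degree from $Y$ to any $\Lambda/I^p$, since this condition
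passes to quotients. By Lemma~\ref{ext}(c), there are no nonzero maps $M_l\to M_r$
of negative degree. So the condition holds for $Y\in\T$.

Now let $Y$ be any graded module. As the $M_p$ are graded, the filtration of
Theorem~\ref{preproj}(d) is, by its uniqueness, stable under the action of $\C^*$
defined by the grading. So it is graded, and
$Y_{p-1}/Y_p\cong\Hom(M_p,Y_{p-1}/Y_p)\otimes_{\C}M_p$ is a direct sum of shifts of
$M_p$. If $Y\notin\T$, some $M_p(m)$ with $m<0$ occurs. We obtain a nonzero map
$Y_{p-1}\to M_p\subseteq\Lambda/I^p$ of degree $m$. By Lemma~\ref{ext}(a) it extends
to $Y$, and the degree $m$ component of the extension is nonzero.

(b) The module $Y$ has a submodule $M_p(m)$ with $m\geq0$, which gives a nonzero map
$I^{p-1}\to Y$ of degree $-m$. Take the least $l$ for which there is a nonzero
homogeneous map $f:I^l\to Y$ of degree $\leq0$. Then $l>0$, because $Y$ vanishes in
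degrees $\leq0$. We have $I^l=I_{i_l}I^{l-1}$, and $I_{i_l}$ is generated as a right
ideal by $1-e_{i_l}$ and arrows. For one of these generators $g$, the map
$x\mapsto f(gx)$ on $I^{l-1}$ is nonzero. Its degree is at most $\deg f+1$, so the
minimality of $l$ forces $\deg f=0$.\epf

\begin{theorem}\label{AR}
Let $\bk$ be compatible with a quiver. Then $\bc\in C$ if and only if
\begin{equation}\label{chain}
D_p(\bc)\leq D_p(\tau^{-1}\bc)\leq\cdots\leq D_p(\tau^{-m_p}\bc)
\qquad\mbox{for }1\leq p\leq N.
\end{equation}
\end{theorem}

\pf For admissible $Y$, let $\bc(Y)=\sum c_{(j,d)}\dim Y_de_j$ be the cost of its
degree flag. If $Y\in\T^+$, then $Y$ and $Y(1)$ are admissible, and we put
$\theta(Y)=\bc(Y(1))-\bc(Y)$. The function $\theta$ is additive on short exact
sequences, and $\bc(M_p(m))=D_p(\tau^{-m}\bc)$ for $0\leq m\leq m_p$.
So~(\ref{chain}) holds if and only if $\theta\geq0$ on $\T^+$.

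Suppose that $\bc\in C$ and $0\neq Y\in\T^+$. Let $Y'$ be the image of a map as in
Lemma~\ref{torsion}(b). The degree flag of $I^l$ is its largest flag, hence a
cheapest one, and it maps onto the degree flag of $Y'$. The degree flag of $Y'(1)$
is a smaller flag on the same module. So $\theta(Y')\geq0$ by Lemma~\ref{lift}(a).
Since $Y/Y'\in\T^+$, induction on the dimension gives $\theta(Y)\geq0$.

Suppose conversely that $\theta\geq0$ on $\T^+$. Let $\F$ be a flag on $M=M_p$
contained in the standard flag. Replacing each term by the span of the top degree
components of its elements preserves this inclusion and the type. So we may assume
that $\F$ is graded. Put $G_j^d=\F^{q-1}e_j$ if the position $q=(j,d)$ exists. Put
$G_j^d=Me_j$ for $d<0$, and $G_j^d=0$ for the remaining $d$. By~(\ref{alternate}),
$G_j^dh\subseteq G_{j'}^{d+\deg h}$ for each arrow $h:j\to j'$. Hence the spaces
$$Z_r=\bigoplus_{j,d}\,(M_d\cap G_j^{d-r})\qquad(r\geq-1),$$
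where $M_d$ here denotes the degree $d$ part of $M$, form an increasing chain of
graded submodules. We have $Z_{-1}=0$, since $\F$ lies in the degree flag. The
quotient $Y_r=M/Z_r$ vanishes in degrees $\leq r$. So $Y_r(r)\in\T^+$ for $r\geq0$, by
Lemma~\ref{torsion}(a).

The degree $d+r$ part of $G_j^d/G_j^{d+1}$ is the degree $d+r$ part of
$(Z_r/Z_{r-1})e_j$. Therefore
\begin{align*}
\bc\cdot t(\F)&=\sum_{r\geq0}\bc\big((Z_r/Z_{r-1})(r)\big)
=\sum_{r\geq0}\big(\bc(Y_{r-1}(r))-\bc(Y_r(r))\big)\\
&=\bc(M)+\sum_{r\geq0}\theta(Y_r(r))\ \geq\ D_p(\bc),
\end{align*}
and $\bc\in C$.\epf

{\bf Example:} Let $Q$ be $1\leftarrow2\leftarrow\cdots\leftarrow n$, and let $\bi$
come from the slices for $Q'$, as in~\cite{MR}. Each slice is a nested chain of
roots of heights $1,\ldots,t$, and the $D_p$ are the sums over its final segments.
The projectives are the roots $[1,b]$. So $m_p>0$ exactly when the last root is
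$[n+1-t,n]$ with $t<n$, and there is one such slice for each arrow $t\to t+1$ of
$Q'$. Write $c_z(r)$ for the coordinate at the root of height $r$ in slice $z$.
Then~(\ref{chain}) becomes
$$\sum_{r=u}^tc_z(r)\geq\sum_{r=u}^tc_{z+1}(r),$$
where $t\to t+1$ is in $Q'$, $u\leq t$, and both slices reach height $t$. It is enough
to take those $u$ for which all edges between $u$ and $t$ point to the left. These
are the inequalities (C1) and (C2) of \cite[\S6]{MR}. (When the second slice is cut
short, the index in (C2) must be allowed to reach its last member, as it does in
the worked example there.)

\medskip
{\bf Example:} In type $D_4$, let $Q=Q'$ have arrows $j\to4$ for $j=1,2,3$, so that
$\bi=\bk=(4,1,2,3)^3$. Put $x_d=c_{(4,d)}$, $y_{jd}=c_{(j,d)}$ and
$y_d=y_{1d}+y_{2d}+y_{3d}$. With $j$ running over $1,2,3$, the coordinates of $D\bc$
are
$$x_0;\quad x_1+y_{j0};\quad 2x_1+y_0;\quad x_2+y_1-y_{j1};\quad x_2+y_1;\quad y_{j2}.$$
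After removing one redundant inequality, $C$ is given by
$$y_{j0}\geq y_{j1}\geq y_{j2},\qquad x_1+y_0-y_{j0}\geq x_2+y_1-y_{j1}
\qquad(j=1,2,3).$$

\section{The Lusztig cones lie in the degeneration cones}

Both expressions are again arbitrary. The {\em Lusztig cone} $L_{st}(\bi)$ consists
of the $\ba\in\R^N_{\geq0}$ such that
\begin{equation}\label{lcone}
a_{p^-}+a_p+\sum_{p^-<l<p}(\alpha_{i_l},\alpha_{i_p})a_l\leq0
\end{equation}
whenever $p^-$ exists. Let $A_{\bi}$ be the upper unitriangular matrix with entries
$(\alpha_{i_l},\alpha_{i_p})$ for $l<p$, and define $A_{\bk}$ likewise. Vectors are
regarded as columns. The next lemma is a filtered version of the computation behind
Crawley-Boevey's formula for $\dim\Ext$ in~\cite{CB}.

\begin{lemma}\label{euler}
Let $\mathbf z$ be the type of the largest flag on $Z$, and let $\bm$ be the type of
a flag on $R$. Then $\mathbf z^TA_{\bk}\bm\leq\dim\Hom(Z,R)$. Equality holds if the
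flag on $R$ is the largest one and $\Ext(Z,R)=0$.
\end{lemma}

\pf Denote the flags by $(Z^q)$ and $(R^q)$. Consider the complex $K(Z,R)$,
$$\bigoplus_i\Hom_{\C}(Ze_i,Re_i)\xrightarrow{d^0}
\bigoplus_{h:i\to j}\Hom_{\C}(Ze_i,Re_j)\xrightarrow{d^1}
\bigoplus_i\Hom_{\C}(Ze_i,Re_i),$$
where, for $x\in Ze_i$ and arrows $h$ starting at $i$,
$$(d^0f)_h(x)=f(x)h-f(xh),\qquad
(d^1g)(x)=\sum_h\varepsilon(h)\big(g_h(x)\bar h+g_{\bar h}(xh)\big).$$
It has $H^0=\Hom(Z,R)$ and $H^1=\Ext(Z,R)$; see~\cite{CB}. Under the trace pairings,
the transpose of $d^1$ is the map $d^0$ of $K(R,Z)$, up to a sign on each component.

Call a linear map {\em filtered} if it sends $Z^q$ into $R^q$ for all $q$, and
{\em strict} if it sends $Z^{q-1}$ into $R^q$ for all $q$. For maps $Ze_i\to Re_j$
with $i\neq j$ the two conditions coincide. So the filtered maps in degrees $0$ and
$1$, and the strict maps in degree $2$, form a subcomplex $K'$. Its Euler
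characteristic is
$$\sum_{q\leq r,\ k_q=k_r}z_qm_r-\sum_{q<r,\ (\alpha_{k_q},\alpha_{k_r})=-1}z_qm_r
+\sum_{q<r,\ k_q=k_r}z_qm_r=\mathbf z^TA_{\bk}\bm.$$

We claim that, if the target has its largest flag and $d^0f$ is filtered, then $f$
is filtered. Assume inductively that $f(Z^q)\subseteq R^q$, and let
$x\in Z^{q-1}e_{k_q}$. For every arrow $h$ starting at $k_q$, both $f(xh)$ and
$(d^0f)_h(x)$ lie in $R^q$. Hence $f(x)I_{k_q}\subseteq R^q$. As the flag is the
largest one, $f(x)\in R^{q-1}$. This proves the claim.

Under the trace pairing, the annihilator of the strict maps from $Z$ to $R$ is the
space of filtered maps from $R$ to $Z$. So the dual of $H^2(K')$ is the space of
$f\in K^0(R,Z)$ with $d^0f$ filtered, modulo the filtered $f$. By the claim, applied
with target $Z$, this is zero. Thus
$\mathbf z^TA_{\bk}\bm=\dim H^0(K')-\dim H^1(K')$, and the inequality follows. If $R$
also has its largest flag, the claim shows that $H^0(K')=\Hom(Z,R)$ and that
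$H^1(K')$ embeds in $\Ext(Z,R)$.\epf

Put $R_l=e_{i_l}I^{l-1}$. This summand of $I^{l-1}$ is filtered by the $M_r$ with
$r\geq l$ and $i_r=i_l$. The type $\br_l$ of its largest flag is the sum of the
corresponding $\bd_r$. Lemmas~\ref{euler} and~\ref{ext}(b) give
\begin{equation}\label{hom}
\br_l^TA_{\bk}\bd_p=\dim\Hom(R_l,I^{p-1})-\dim\Hom(R_l,I^p)=\dim\Hom(R_l,M_p).
\end{equation}
We shall also use the telescoping identity
\begin{equation}\label{telescope}
s_{i_1}\cdots s_{i_r}\alpha_{i_p}=\sum_{r<l\leq p}(A_{\bi})_{lp}\,\beta_l
\qquad(0\leq r<p).
\end{equation}

\begin{prop}\label{inverse}
The matrix $D$ lies in $GL_N(\Z)$, and
$$D^{-1}=A_{\bk}D^TA_{\bi}=A_{\bk}^TD^TA_{\bi}^T.$$
\end{prop}

\pf The number~(\ref{hom}) is zero for $l>p$, so $H=DA_{\bk}D^T$ is upper triangular.
Since $\sum_qD_{pq}\alpha_{k_q}=\beta_p$, the entries of $H+H^T$ are the
$(\beta_l,\beta_p)$. Thus $H$ is unitriangular, with $H_{lp}=(\beta_l,\beta_p)$ for
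$l<p$. For $r<p$, (\ref{telescope}) gives
$$(HA_{\bi})_{rp}=(\alpha_{i_r},\alpha_{i_p})+
(\beta_r,s_{i_1}\cdots s_{i_r}\alpha_{i_p})=0.$$
So $H=A_{\bi}^{-1}$. This equation and its transpose give the two formulae.\epf

\begin{prop}\label{contains}
$L_{st}(\bi)\subseteq C_{st}$.
\end{prop}

\pf Let $\ba\in L_{st}(\bi)$, $\bc=D^{-1}\ba$ and $\mathbf y=A_{\bi}^T\ba$. Put
$x_l=y_l-y_{l^-}$ if $l^-$ exists, and $x_l=y_l$ otherwise. In the first case $x_l$ is
the left side of~(\ref{lcone}) at position $l$, so $x_l\leq0$. We have
$D^T\mathbf y=\sum_lx_l\br_l$. By Proposition~\ref{inverse}, for any flag on $M_p$, of
type $\bm$,
$$\bc\cdot(\bm-\bd_p)=\sum_lx_l\,\br_l^TA_{\bk}(\bm-\bd_p).$$
The terms for which $l^-$ exists are nonnegative, by Lemma~\ref{euler}
and~(\ref{hom}). For the other terms $R_l=e_j\Lambda$, with $j=i_l$, and the $q$th
entry of $\br_l$ is the coefficient of $\alpha_j$ in $\gamma_q$.
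By~(\ref{telescope}) for $\bk$, with $r=0$, the number $\br_l^TA_{\bk}\bm$ is then
$\dim M_pe_j$, whatever the flag. So these terms vanish.

Hence the standard flag is a cheapest flag on $M_p$, and $\bc\in C$. Given $q$,
choose $p$ with $\beta_p=\alpha_{k_q}$. The simple module $M_p$ has a flag of cost
$c_q$. So $c_q\geq D_p(\bc)=a_p\geq0$.\epf

\section{Description of the function $S_{\bi}^{\bk}$}

For $b\in\B$ and a module $R$, let $\mu(b,R)$ be the least cost of a flag on $R$,
computed with $\bc=\phi_{\bk}(b)$.

\begin{lemma}\label{mu}
(a) The number $\mu(b,R)$ does not depend on $\bk$.\\
(b) $\mu(b,RI_j)=\mu(\TE_j^{\max}b,R)$.
\end{lemma}

\pf (a) It is enough to treat one move as in Theorem~\ref{lusztig}(c). Fix the terms
of the flag which are not interior to the segment affected. We are left with a
subquotient supported on two vertices $i,j$, and a word of length two or three. The
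least cost is additive on direct sums, because types add along short exact
sequences. So we may assume that the subquotient is indecomposable.

If $i$ and $j$ are not joined, it is simple and the assertion is clear. Otherwise it
is simple at $i$, simple at $j$, of length two with top at $i$, or of length two
with top at $j$. For the word $(i,j,i)$ with entries $(x,y,z)$, the least costs are
$$\min(x,z),\quad y,\quad x+y,\quad y+z.$$
For $(j,i,j)$ with entries $(x',y',z')$ they are $y'$, $\min(x',z')$, $y'+z'$ and
$x'+y'$. The two lists agree by Theorem~\ref{lusztig}(c).

(b) By (a) we may take $k_1=j$. The right side is then computed with
$(0,c_2,\ldots,c_N)$. A flag on $R$ has $\F^1\supseteq RI_j$. Intersecting it with
$RI_j$ makes the first entry of its type zero and does not increase the others.
Conversely, a flag on $RI_j$ has $\F^1=RI_j$, since $I_j^2=I_j$. It becomes a flag on
$R$ when $\F^0$ is replaced by $R$. As $\bc\geq0$, the two minima are equal.\epf

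\begin{prop}\label{minformula}
If $\psi_{\bi}(b)=\ba$, then $a_{p+1}+\cdots+a_N=\mu(b,I^p)$ for $0\leq p\leq N$.
\end{prop}

\pf Applying Lemma~\ref{mu}(b) $p$ times gives $\mu(b,I^p)=\mu(b_p,\Lambda)$. The
type of the unique flag on $\Lambda$ lists the heights of the $\gamma_q$. By
Theorem~\ref{lusztig}(a), $\mu(b_p,\Lambda)$ is therefore the height of minus the
weight of $b_p$, that is, of $\sum_{l>p}a_l\alpha_{i_l}$.\epf

All the ingredients of the main theorem are now in place.

\begin{theorem}\label{main}
Let $\bi$ and $\bk$ be any reduced expressions for $w_0$, and let $\bc\in\N^N$. Then
$$(S_{\bi}^{\bk})^{-1}(\bc)=D\bc\quad\mbox{if and only if}\quad\bc\in C_{PBW}.$$
The cone $C_{st}$ has dimension $N$ and contains $L_{st}(\bi)$. Its integral points
are strings, and $S_{\bi}^{\bk}$ is given on them by the matrix $A_{\bk}D^TA_{\bi}$. On
no strictly larger set of strings does $S_{\bi}^{\bk}$ agree with a linear function.
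\end{theorem}

\pf Let $\bc=\phi_{\bk}(b)$ and $\ba=\psi_{\bi}(b)$. By
Proposition~\ref{minformula}, $\sum_{l>p}a_l$ is the least cost of a flag on $I^p$,
whereas $\sum_{l>p}D_l(\bc)$ is the cost of the largest flag. So $\ba=D\bc$ if and only
if the largest flag on every $I^p$ is a cheapest one. By Lemma~\ref{lift}(b), this
means that $\bc\in C$.

The assertions on $C_{st}$ follow from Lemma~\ref{full} and
Propositions~\ref{inverse} and~\ref{contains}. Finally, a linear function agreeing
with $S_{\bi}^{\bk}$ on the integral points of $C_{st}$ must be $D^{-1}$. By the first
assertion, it agrees with $S_{\bi}^{\bk}$ at no other string.\epf

Proposition~\ref{reineke} and Theorem~\ref{AR} now give the conjecture of~\cite{MR}
and its converse.

\begin{cor}
Let $Q$ and $Q'$ be orientations of the same diagram of type $A$, $D$ or $E$, and let
$\bk$ be compatible with $Q$. Let $\bi$ and $D$ be the word and the function of
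Reineke given by the slices for $Q'$. Then $\bi$ is a reduced expression for $w_0$
compatible with $Q'$. For $\bc\in\N^N$, we have $(S_{\bi}^{\bk})^{-1}(\bc)=D\bc$ if and
only if the inequalities~(\ref{chain}) hold.
\end{cor}

The two expressions can also be exchanged. Let $\B(m\rho)$ be the set of $b\in\B$
which do not kill the highest weight vector of the simple module of highest weight
$m\rho$. By a formula of Morier-Genoud (\cite{MG}; see also \cite[\S5]{CMM}), the
Sch\"utzenberger involution $b\mapsto b'$ of $\B(m\rho)$ satisfies
\begin{equation}\label{schutz}
\phi_{\mathbf j}(b')=m\one-A_{\mathbf j}\psi_{\mathbf j}(b)
\end{equation}
for every reduced expression $\mathbf j$ for $w_0$.

\begin{cor}\label{symmetry}
The matrix $-A_{\bi}D$ maps $C(\bi,\bk)$ onto $C(\bk,\bi)$. Hence, if either
expression is compatible with a quiver, Theorem~\ref{AR} describes $C(\bi,\bk)$ by
fewer than $N^2$ inequalities.
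\end{cor}

\pf The entries of $D\one$ are the heights of the $\beta_p$. So the $p$th entry of
$A_{\bi}D\one$ is the height of
$\beta_p+\sum_{l>p}(\alpha_{i_p},\alpha_{i_l})\beta_l=-w_0\alpha_{i_p}$. Thus
$A_{\bi}D$ and its inverse $A_{\bk}D^T$ fix $\one$.

Let $\bc=\phi_{\bk}(b)$ lie in $C_{PBW}$, and choose $m$ with $b\in\B(m\rho)$. By
Theorem~\ref{main} and~(\ref{schutz}), the vector $\bc'=\phi_{\bi}(b')$ is
$m\one-A_{\bi}D\bc$. Applying~(\ref{schutz}) to $b'$ gives
$A_{\bk}\psi_{\bk}(b')=m\one-\bc=A_{\bk}D^T\bc'$. So $\psi_{\bk}(b')=D(\bk,\bi)\bc'$, and
$\bc'\in C(\bk,\bi)$ by Theorem~\ref{main}. Both cones contain $\pm\one$, and
$C(\bi,\bk)$ is generated by $-\one$ and the vectors $\bc$ just considered. This proves
one inclusion. Exchanging $\bi$ and $\bk$ proves the other.\epf

\section{The types which are not simply laced}

Let $\sigma$ be an automorphism of a simply-laced Dynkin diagram with no edge
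inside an orbit. Let $\bar{\mathfrak g}$ have the Cartan matrix
$\bar a_{\eta\zeta}=\sum_{j\in\zeta}(\alpha_i,\alpha_j)$, where $\eta,\zeta$ are orbits
and $i\in\eta$. Every remaining type arises in this way. The Lusztig cones of
$\bar{\mathfrak g}$ are defined by~(\ref{lcone}) with coefficients
$\bar a_{i_pi_l}$, as in~\cite{CMM}.

A reduced expression $\bar\bk$ for the longest element for $\bar{\mathfrak g}$ unfolds
to a reduced expression $\bk$ for $w_0$: replace each orbit by a block listing its
members. If $\bar\bk$ is compatible with an orientation, so is $\bk$. We identify
vectors indexed by the positions of $\bar\bk$ with the subspace
$V_{\bk}\subseteq\R^N$ of vectors which are constant on blocks.

We use the following result of Lusztig (\cite[14.4.9]{Lbook} and~\cite{L11}; see
also~\cite{SZ}). The canonical basis for $\bar{\mathfrak g}$ can be identified with
the fixed point set $\B^\sigma$ so that, for every $\bar\bk$, the parametrization
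$\phi_{\bar\bk}$ is the restriction of $\phi_{\bk}$.

\begin{theorem}\label{folded}
Let $\bar\bi,\bar\bk$ unfold to $\bi,\bk$. Then $D$ restricts to a map
$\bar D:V_{\bk}\to V_{\bi}$, whose matrix is unimodular with nonnegative entries. The
cone $\bar C=C_{PBW}\cap V_{\bk}$ has full dimension in $V_{\bk}$, and $\bar D(\bar C)$
contains the Lusztig cone of $\bar\bi$. A PBW parameter $\bc$ satisfies
$(S_{\bar\bi}^{\bar\bk})^{-1}(\bc)=\bar D\bc$ if and only if $\bc\in\bar C$.
\end{theorem}

\pf Theorem~\ref{lusztig}(b) holds in all finite types. Applied to an expression
beginning with $\eta$, it shows that $\TE_\eta^{\max}$ acts on $\B^\sigma$ as
$\prod_{j\in\eta}\TE_j^{\max}$, with all exponents equal. So $\psi_{\bar\bi}$ is the
restriction of $\psi_{\bi}$, and $(S_{\bar\bi}^{\bar\bk})^{-1}$ is the restriction of
$(S_{\bi}^{\bk})^{-1}$.

The weakly decreasing vectors in $V_{\bk}\cap\N^N$ span $V_{\bk}$, and they lie in
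$\bar C$ by Lemma~\ref{full}. By Theorem~\ref{main}, $D$ takes them to strings of
elements of $\B^\sigma$, and so into $V_{\bi}$. Since $D\in GL_N(\Z)$ and
$\dim V_{\bk}=\dim V_{\bi}$, it maps $V_{\bk}\cap\Z^N$ onto $V_{\bi}\cap\Z^N$. The
Lusztig cone of $\bar\bi$ is $L_{st}(\bi)\cap V_{\bi}$. The remaining assertions now
follow from Theorem~\ref{main}.\epf

\end{document}
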